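\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calC}{\mathcal C}

\title[Isomorphic Busemann--Petty: a cube and a ball]
{Isomorphic Busemann--Petty for arbitrary measures:\\ a cube and a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20, 52A40; Secondary: 52A23}
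\keywords{Busemann--Petty problem, arbitrary measures, hyperplane sections,
cube}

\begin{document}

\begin{abstract}
Let $\calC_n$ denote the best constant in the isomorphic Busemann--Petty
problem for even, continuous, strictly positive densities on $\R^n$.
Koldobsky and Zvavitch proved that $c\sqrt n\leq\calC_n\leq\sqrt n$, deriving
the lower bound from the random-rounding construction of Klartag and Livshyts.
We give a short deterministic proof, with $c=1/200$. The two bodies are the
cube $[-1,1]^n$ and the Euclidean ball of radius $3$, and the density is given
by an explicit formula. The verification needs only calculus and the
inequalities of Cauchy--Schwarz and Jensen.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

By a convex body we mean a compact convex subset of $\R^n$ with interior
points. We use $\abs{\cdot}$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm
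and inner product, $B_2^n$ and $\Sph^{n-1}$ for the unit ball and sphere, and
$e_1,\ldots,e_n$ for the standard basis. We put $t_+=\max\{t,0\}$. For
$\xi\in\Sph^{n-1}$, integrals over subsets of the hyperplane
$\xi^\perp=\{x:\ip{x}{\xi}=0\}$ are taken with respect to
$(n-1)$-dimensional Lebesgue measure. Given a continuous function $f\geq0$ on
$\R^n$, we write
\[
   \mu_f(A)=\int_Af,
   \qquad
   \mu_f(A\cap\xi^\perp)=\int_{A\cap\xi^\perp}f.
\]

Busemann and Petty \cite{BP56} asked whether, of two origin-symmetric convex
bodies, one with smaller central hyperplane sections must have smaller
volume. This is true exactly when $n\leq4$; see \cite{GKS99,Zhang99}.
Zvavitch \cite{Zvavitch05} showed that the answer does not change if volume is
replaced by $\mu_f$, with $f$ even, continuous and strictly positive. The
following constant, which goes back to \cite{KZ15}, measures how badly the
comparison can fail.

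\begin{definition}\label{def:Cn}
Let $n\geq2$. We denote by $\calC_n$ the infimum of the numbers $C>0$ such
that $\mu_f(K)\leq C\mu_f(L)$ for every even continuous
$f:\R^n\to(0,\infty)$ and every pair of origin-symmetric convex bodies
$K,L\subset\R^n$ with
\begin{equation}\label{eq:comparison}
   \mu_f(K\cap\xi^\perp)\leq\mu_f(L\cap\xi^\perp)
   \qquad\text{for all }\xi\in\Sph^{n-1}.
\end{equation}
\end{definition}

For volume, the corresponding constant is bounded independently of $n$, by
the solution of Bourgain's slicing problem; see \cite{MP89,KL25}. For
arbitrary measures, Koldobsky and Zvavitch proved $\calC_n\leq\sqrt n$ in
\cite{KZ15}, and recently $\calC_n\geq c\sqrt n$ in \cite{KZ26}. Their lower
bound takes as a black box the random body and density built by Klartag and
Livshyts \cite{KL20}, following Klartag and Koldobsky \cite{KK18}, for the
one-body slicing inequality. The self-contained argument in \cite{KZ26},
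which uses random directions and Gluskin's volume estimate, loses a factor
$\sqrt{\log n}$.

We prove the main theorem of \cite{KZ26} without any of these tools, and with
explicit bodies and constants.

\begin{theorem}\label{thm:main}
For every $n\geq2$,
\[
   \frac{\sqrt n}{200}\leq\calC_n\leq\sqrt n.
\]
Moreover, if $n\geq36$ and
\begin{equation}\label{eq:bodies}
   K=[-1,1]^n,\qquad L=3B_2^n,
\end{equation}
then there is an even, continuous, strictly positive, integrable density $f$
on $\R^n$ that satisfies \eqref{eq:comparison} and
$\mu_f(K)/\mu_f(L)\geq\sqrt n/200$.
\end{theorem}

From \cite{KZ26} we keep the form of the density. It combines a probability
density $p$ on $K\setminus L$ with small sections, a probability density $h$
on $L\setminus K$ with large sections, and a Gaussian term for positivity.
The simplification comes from the choice of $h$. In \cite{KZ26}, $h$ is
spread over the whole part of a ball that lies outside $K$. To make this part
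large, $K$ is required to have small volume, and this requirement is what
calls for \cite{KL20}. We place $h$ on just $2n$ unit balls, centered at
$\pm2e_i$. The marginal of each ball has width about $1/\sqrt n$. The
root-mean-square distance from the centers to \emph{any} central hyperplane
is $2/\sqrt n$. Hence every central section of $h$ is at least $c\sqrt n$.
Now $K$ only has to avoid these balls, so it can be a cube, and $p$ can be a
product density.

The cube has appeared in this subject before. Ball \cite{Ball88} used a cube
and a ball as a counterexample to the classical problem for $n\geq10$.
Koldobsky, Paouris and Zymonopoulou \cite[Proposition~6.1]{KPZ11} showed that
the Banach--Mazur distance from the cube to the class of intersection bodies
is at least $c\sqrt n$. By \cite[Theorem~1]{KZ15}, any body $K$ giving a
ratio of order $\sqrt n$ must have this property. Mixtures of translated
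bumps, with random centers, are used in \cite{KK18,KL20,KZ26}. Our estimate
for $p$ is the standard bound of a density by its Fisher information; see
\cite[Proposition~2.2]{BCG14}. Products of squared cosines on the cube, and
the same dimension-free control of directional derivatives, appear in recent
work on the Koml\'os conjecture \cite{GFL26,KaLo26}. None of these results is
needed as an input below.

\medskip
\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:outer} and~\ref{sec:comparison} construct $p$ and $h$, and
Section~\ref{sec:gluing} adds them up to prove the lower bound. In these three
sections $K$ and $L$ are given by \eqref{eq:bodies}. Section~\ref{sec:upper}
recalls the short proof of the upper bound.

\section{The outer density}\label{sec:outer}

Define
\[
   \varphi(t)=
   \begin{cases}
      2\sin^2(2\pi t),&\frac12<\abs t<1,\\
      0,&\text{otherwise},
   \end{cases}
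   \qquad\qquad
   p(x)=\prod_{i=1}^n\varphi(x_i).
\]
Then $\varphi$ is an even $C^1$ probability density on $\R$, and so $p$ is an
even $C^1$ probability density on $\R^n$.

\begin{proposition}[Small sections inside the cube]\label{prop:p}
Let $n\geq36$. Then $p$ vanishes outside $K\setminus L$, and
\[
   \int_{\xi^\perp}p\leq2\pi
   \qquad\text{for all }\xi\in\Sph^{n-1}.
\]
\end{proposition}

\begin{proof}
If $p(x)>0$, then $\frac12<\abs{x_i}<1$ for all $i$. Hence $x\in K$ and
$\abs x>\sqrt n/2\geq3$.

Fix $\xi\in\Sph^{n-1}$. Since $p$ has compact support, integrating
$\partial_\xi p$ along the two half-lines from a point $y\in\xi^\perp$ gives
$2p(y)\leq\int_\R\abs{\partial_\xi p(y+t\xi)}\,dt$. Therefore
\begin{equation}\label{eq:variation}
   \int_{\xi^\perp}p\leq\frac12\int_{\R^n}\abs{\partial_\xi p}.
\end{equation}
We have $\varphi'=s\varphi$, where $s(t)=4\pi\cot(2\pi t)$ for
$\frac12<\abs t<1$ and $s(t)=0$ otherwise. Thus
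$\partial_\xi p(x)=p(x)\sum_i\xi_is(x_i)$. If $X$ is a random vector with
density $p$, the variables $s(X_i)$ are independent, with
\[
   \E s(X_i)=\int_\R\varphi'=0,
   \qquad
   \E s(X_i)^2=32\pi^2\int_{\frac12<\abs t<1}\cos^2(2\pi t)\,dt=16\pi^2.
\]
By the Cauchy--Schwarz inequality,
\[
   \int_{\R^n}\abs{\partial_\xi p}
   =\E\Bigl|\sum_{i=1}^n\xi_is(X_i)\Bigr|
   \leq\Bigl(16\pi^2\sum_{i=1}^n\xi_i^2\Bigr)^{1/2}=4\pi.
\]
Together with \eqref{eq:variation}, this proves the claim.
\end{proof}

\section{The comparison density}\label{sec:comparison}

Let $b(x)=a(1-\abs x^2)_+$, with $a>0$ chosen so that $\int_{\R^n}b=1$. Define
the even continuous probability density
\[
   h(x)=\frac1{2n}\sum_{i=1}^n\bigl[b(x-2e_i)+b(x+2e_i)\bigr].
\]

\begin{proposition}[Large sections outside the cube]\label{prop:h}
Let $n\geq36$. Then $h$ vanishes outside $L\setminus K$, and
\[
   \int_{\xi^\perp}h\geq\frac{\sqrt n}{30}
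   \qquad\text{for all }\xi\in\Sph^{n-1}.
\]
\end{proposition}

\begin{proof}
If $h(x)>0$, then $x$ is at distance less than $1$ from some $\pm2e_i$. Hence
$\abs x<3$ and $\abs{x_i}>1$.

By scaling, the integral of $b$ over a hyperplane at distance $\abs t$ from
the origin is
\[
   a\int_{\R^{n-1}}(1-t^2-\abs y^2)_+\,dy=\kappa\,(1-t^2)_+^{(n+1)/2},
\]
where $\kappa>0$ depends only on $n$. Integrating in $t$, we get
\[
   1=\kappa\int_\R(1-t^2)_+^{(n+1)/2}\,dt
   \leq\kappa\int_\R e^{-nt^2/2}\,dt=\kappa\sqrt{\frac{2\pi}{n}}.
\]
The points $\pm2e_i$ are at distance $2\abs{\xi_i}$ from $\xi^\perp$. Since
$u\mapsto(1-4u)_+^{(n+1)/2}$ is convex and $\sum_i\xi_i^2=1$, Jensen's
inequality gives
\[
   \int_{\xi^\perp}h
   =\frac\kappa n\sum_{i=1}^n(1-4\xi_i^2)_+^{(n+1)/2}
   \geq\sqrt{\frac n{2\pi}}\Bigl(1-\frac4n\Bigr)^{(n+1)/2}.
\]
Finally, $1-4/n\geq e^{-4/(n-4)}$, so for $n\geq36$ the last factor is at
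least $e^{-2(n+1)/(n-4)}\geq e^{-37/16}>1/11$. It remains to note that
$11\sqrt{2\pi}<30$.
\end{proof}

\section{Gluing: the sharp lower bound}\label{sec:gluing}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $n\geq36$ and put
\[
   f(x)=\sqrt n\,p(x)+199\,h(x)+e^{-\pi\abs x^2}.
\]
This function is even, continuous, strictly positive and integrable. Its last
term has integral $1$ over $\R^n$ and over every central hyperplane. By
Propositions~\ref{prop:p} and~\ref{prop:h}, for every $\xi\in\Sph^{n-1}$,
\[
   \mu_f(K\cap\xi^\perp)
   \leq2\pi\sqrt n+1
   <\frac{13}2\sqrt n
   <\frac{199}{30}\sqrt n
   \leq\mu_f(L\cap\xi^\perp).
\]
On the other hand, $p$ has all its mass in $K$ and vanishes on $L$, so
\[
   \mu_f(K)\geq\sqrt n,
   \qquad
   \mu_f(L)\leq199+1=200.
\]
This proves the second assertion of the theorem, and with it
$\calC_n\geq\sqrt n/200$ for $n\geq36$. For $n<36$ the bound follows from
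$\calC_n\geq1$, as one sees by comparing a body with itself.
\end{proof}

\section{The upper bound}\label{sec:upper}

The argument here is that of \cite[Theorem~1]{KZ15}, specialized to
ellipsoids. It uses John's theorem \cite{John48}: for every origin-symmetric
convex body $K\subset\R^n$ there is an invertible linear map $T$ with
$B_2^n\subset TK\subset\sqrt n\,B_2^n$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $f,K,L$ be as in Definition~\ref{def:Cn}. Replacing them by
$f\circ T^{-1},TK,TL$ preserves \eqref{eq:comparison} and the ratio
$\mu_f(K)/\mu_f(L)$, since in each case both integrals acquire the same
Jacobian. So we may assume that $B_2^n\subset K\subset\sqrt n\,B_2^n$.

The average over $\xi$ of the surface measures on $\Sph^{n-1}\cap\xi^\perp$
is rotation invariant, and hence is a multiple of the surface measure on
$\Sph^{n-1}$. Polar coordinates in $\xi^\perp$ and in $\R^n$ then give a
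constant $c_n>0$ such that, for all Borel functions $u\geq0$,
\[
   \int_{\Sph^{n-1}}\Bigl(\int_{\xi^\perp}u\Bigr)d\xi
   =c_n\int_{\R^n}\frac{u(x)}{\abs x}\,dx.
\]
Subtract $\mu_f(K\cap L\cap\xi^\perp)$ from both sides of
\eqref{eq:comparison} and integrate in $\xi$. This gives the middle inequality
in
\[
   \frac{\mu_f(K\setminus L)}{\sqrt n}
   \leq\int_{K\setminus L}\frac{f(x)}{\abs x}\,dx
   \leq\int_{L\setminus K}\frac{f(x)}{\abs x}\,dx
   \leq\mu_f(L\setminus K).
\]
The other two hold because $\abs x\leq\sqrt n$ on $K$ and $\abs x\geq1$ off
$K$. Adding $\mu_f(K\cap L)/\sqrt n\leq\mu_f(K\cap L)$, we obtain
$\mu_f(K)\leq\sqrt n\,\mu_f(L)$.
\end{proof}

\begin{remark}
Our example does not reprove the theorem of Klartag and Livshyts. Indeed, the
cube satisfies the one-body slicing inequality for arbitrary measures with an
absolute constant, because its outer volume ratio distance to the class of
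intersection bodies is at most $e$ \cite{Koldobsky15}. Koldobsky, Paouris and
Zvavitch \cite[Section~1]{KPZ22} asked whether, under \eqref{eq:comparison},
the ratio $\mu_f(K)/\mu_f(L)$ is bounded by this distance for $K$, which would
give an absolute constant for unconditional $K$. Theorem~\ref{thm:main} shows
that the answer is negative.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Ball88}
K.~Ball, \emph{Some remarks on the geometry of convex sets},
in \emph{Geometric Aspects of Functional Analysis (1986/87)},
Lecture Notes in Math. \textbf{1317}, Springer, Berlin, 1988, pp.~224--231.

\bibitem{BCG14}
S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze,
\emph{Fisher information and the central limit theorem},
Probab. Theory Related Fields \textbf{159} (2014), 1--59; arXiv:1204.6650.

\bibitem{BP56}
H.~Busemann and C.~M. Petty, \emph{Problems on convex bodies},
Math. Scand. \textbf{4} (1956), 88--94.

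\bibitem{GKS99}
R.~J. Gardner, A.~Koldobsky, and T.~Schlumprecht,
\emph{An analytic solution to the Busemann--Petty problem on sections of
convex bodies}, Ann. of Math. (2) \textbf{149} (1999), 691--703.

\bibitem{GFL26}
S.~Guo, E.~X. Fang, and J.~Lu,
\emph{Vector balancing via directional total variation},
arXiv:2609.11189, 2026.

\bibitem{John48}
F.~John, \emph{Extremum problems with inequalities as subsidiary conditions},
in \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday},
Interscience, New York, 1948, pp.~187--204.

\bibitem{KaLo26}
S.~R. Karingula and S.~Lovett,
\emph{An elementary proof of the Koml\'os conjecture},
arXiv:2609.20979, 2026.

\bibitem{KK18}
B.~Klartag and A.~Koldobsky,
\emph{An example related to the slicing inequality for general measures},
J. Funct. Anal. \textbf{274} (2018), 2089--2112.

\bibitem{KL25}
B.~Klartag and J.~Lehec,
\emph{Affirmative resolution of Bourgain's slicing problem using Guan's
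bound}, Geom. Funct. Anal. \textbf{35} (2025), 1147--1168.

\bibitem{KL20}
B.~Klartag and G.~V. Livshyts,
\emph{The lower bound for Koldobsky's slicing inequality via random rounding},
in \emph{Geometric Aspects of Functional Analysis, Vol.~II},
Lecture Notes in Math. \textbf{2266}, Springer, Cham, 2020, pp.~43--63;
corrected version arXiv:1810.06189v4.

\bibitem{Koldobsky15}
A.~Koldobsky, \emph{Slicing inequalities for measures of convex bodies},
Adv. Math. \textbf{283} (2015), 473--488; arXiv:1412.8550.

\bibitem{KPZ22}
A.~Koldobsky, G.~Paouris, and A.~Zvavitch,
\emph{Measure comparison and distance inequalities for convex bodies},
Indiana Univ. Math. J. \textbf{71} (2022), 391--407; arXiv:1912.00880.

\bibitem{KPZ11}
A.~Koldobsky, G.~Paouris, and M.~Zymonopoulou,
\emph{Isomorphic properties of intersection bodies},
J. Funct. Anal. \textbf{261} (2011), 2697--2716; arXiv:1105.2629.

\bibitem{KZ15}
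A.~Koldobsky and A.~Zvavitch,
\emph{An isomorphic version of the Busemann--Petty problem for arbitrary
measures}, Geom. Dedicata \textbf{174} (2015), 261--277; arXiv:1405.0567.

\bibitem{KZ26}
A.~Koldobsky and A.~Zvavitch,
\emph{Isomorphic Busemann--Petty for arbitrary measures: the sharp order},
arXiv:2608.02098, 2026.

\bibitem{MP89}
V.~D. Milman and A.~Pajor,
\emph{Isotropic position and inertia ellipsoids and zonoids of the unit ball
of a normed $n$-dimensional space},
in \emph{Geometric Aspects of Functional Analysis (1987--88)},
Lecture Notes in Math. \textbf{1376}, Springer, Berlin, 1989, pp.~64--104.

\bibitem{Zhang99}
G.~Zhang, \emph{A positive solution to the Busemann--Petty problem in $\R^4$},
Ann. of Math. (2) \textbf{149} (1999), 535--543.

\bibitem{Zvavitch05}
A.~Zvavitch, \emph{The Busemann--Petty problem for arbitrary measures},
Math. Ann. \textbf{331} (2005), 867--887.

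\end{thebibliography}
\end{document}
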